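# The Casimir Effect and van der Waals Sums: Bounds for Bodies of Any Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite Casimir energy of a dilute dielectric ball equals the sum of the van der Waals energies of its molecules. We determine what replaces this equality when the body is neither dilute nor round. The Casimir energy of any smooth, closed, perfectly conducting shell is strictly less than a fixed multiple of the van der Waals energy of the enclosed region, and we find the best multiple. The deficit lies between 1 and 4.59 times the magnitude of the four-scattering term, whatever the shape or topology. For two passive dielectric bodies of any shape, the interaction energy lies between 1 and 2.66 times its single-round-trip value. As an application, we show that a sufficiently flat conducting spheroid has an attractive self-stress, although the van der Waals self-stress of every ellipsoid is repulsive.

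## 1 Introduction

Neutral molecules attract because their dipole moments fluctuate. In 1948 Casimir and Polder [2] found that at large distances the potential is ($\hbar=c=1$)

$$V=-\frac{23}{4\pi}\frac{\alpha^2}{r^7}.\tag{1.1}$$

In the same year Casimir [3] obtained the attraction of two conducting plates from the zero-point energy of the field. Twenty years later Boyer [4] found that a conducting sphere of radius $a$ has the positive energy $0.04618/a$, and so tends to expand. We call a positive self-energy repulsive and a negative one attractive.

The molecular and field descriptions agree even for a self-energy. Summing (1.1) over the molecules of a dilute dielectric that fills a region $\Omega$ gives $(\epsilon-1)^2W$, where

$$W=-\frac{23}{128\pi^3}I(-7),\qquad I(z)=\int_\Omega\!\int_\Omega|\mathbf x-\mathbf y|^z\,d^3x\,d^3y.\tag{1.2}$$

Analytic continuation in $z$ removes the divergent local terms. For a ball $W=23/(1536\pi a)$ [5], and the field-theoretic calculation gives the same number [6]. This coincidence is the culminating result of Milton's lectures [1], which end by stressing that the sign of a Casimir force cannot be foreseen without a detailed calculation.

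Second-order calculations have since been extended to other shapes [7]. At third order in $\epsilon-1$ the ball has a logarithmic divergence [8]. For a thin perfect conductor, however, the energy is finite for every smooth shape. Balian and Duplantier [9] expanded it in the number of scatterings,

$$E=E_2+E_4+E_6+\cdots.\tag{1.3}$$

Straley and Kolomeisky computed the first terms numerically for several surfaces [10]. They also showed that the two-scattering interaction of separate conductors is a pair sum [11]. The expansion is known to converge [9, 12], but we know of no shape-independent estimate of its error.

Here we prove that, for every smooth closed conducting shell $\partial\Omega$,

$$\boxed{\ \frac{240}{23}W-C_*|E_4|\ \le\ E\ <\ \frac{240}{23}W-|E_4|,\qquad C_*=\frac{12(3\pi-8)}{32-9\pi}=4.589\ldots\ }\tag{1.4}$$

In particular $E<\frac{240}{23}W$, and no smaller constant will do. The terms of (1.3) decay at least as fast as $n^{-3/2}$, uniformly in the shape, and this rate is exact for tori.

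For two separate nonmagnetic bodies made of any passive dielectric, let $U$ be the exact interaction energy, $U_1$ its single-round-trip part, and $U_{\rm vdW}$ the pair sum. We prove

$$\boxed{\ \frac{|U_{\rm vdW}|}{\epsilon_1\epsilon_2}\le|U_1|\le|U|\le\min\Big\{\frac{2(\pi-2)}{4-\pi}|U_1|,\ |U_{\rm vdW}|\Big\}\ }\tag{1.5}$$

Here $\epsilon_i$ is the supremum of the permittivity of body $i$ at imaginary frequency, and $2(\pi-2)/(4-\pi)=2.659\ldots$

The constants $4.589$ and $2.659$ have a common origin, which we isolate in Sec. 2. Shells are treated in Secs. 3 and 4, and dielectrics in Sec. 5. The temperature is zero throughout.

## 2 Counting Reflection Eigenvalues

For each imaginary frequency $i\kappa$, $\kappa>0$, let $Q^+_\kappa$ and $Q^-_\kappa$ be Hermitian forms on a fixed Hilbert space. Suppose that each is equivalent to the squared norm, that their difference is compact, and that

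$$Q^\pm_\kappa\le Q^\pm_{\kappa'}\le(\kappa'/\kappa)^2Q^\pm_\kappa\qquad(\kappa<\kappa').\tag{2.1}$$

Let $\lambda_j(\kappa)$ be the nonzero eigenvalues of $Q^+_\kappa-Q^-_\kappa$ relative to $Q^+_\kappa+Q^-_\kappa$, counted with multiplicity. They are real and lie in $(-1,1)$. For $s>0$ define

$$\nu(\kappa,s)=\#\{j:|\lambda_j(\kappa)|>\tanh s\},\qquad\mathcal N(s)=\int_0^\infty\nu(\kappa,s)\,d\kappa.\tag{2.2}$$

By the minimax principle, the number of eigenvalues above $\tanh s$ is the largest dimension of a subspace on which $Q^+_\kappa>e^{2s}Q^-_\kappa$. On such a subspace, for $0<h<s$, Eq. (2.1) gives

$$Q^+_{e^h\kappa}\ge Q^+_\kappa>e^{2s}Q^-_\kappa\ge e^{2(s-h)}Q^-_{e^h\kappa}.$$

The negative eigenvalues are treated by exchanging the two forms. Hence

$$\nu(e^h\kappa,s-h)\ge\nu(\kappa,s).\tag{2.3}$$

Integration over $\kappa$ gives $e^{-h}\mathcal N(s-h)\ge\mathcal N(s)$. That is, *the function $e^s\mathcal N(s)$ is nonincreasing.*

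Now consider the moments

$$M_n=\int_0^\infty d\kappa\sum_j\lambda_j^{2n}=\int_0^\infty\mathcal N(s)\,d(\tanh^{2n}s),\tag{2.4}$$

and the pure numbers

$$c_n=\frac1n\int_0^\infty e^{-s}\,d(\tanh^{2n}s)=\frac1n\int_0^1\Big(\frac{1-t^2}{1+t^2}\Big)^{2n}dt.\tag{2.5}$$

The ratio $M_n/(nc_n)$ is the mean of $e^s\mathcal N(s)$ in the probability measure proportional to $e^{-s}d(\tanh^{2n}s)$. Raising $n$ by one reweights this measure by the increasing function $\tanh^2s$. By Chebyshev's inequality for oppositely ordered functions, this cannot raise the mean of a nonincreasing function. Therefore, whenever $M_n$ is finite,

$$\frac{M_{n+1}}{(n+1)c_{n+1}}\le\frac{M_n}{nc_n}.\tag{2.6}$$

Elementary integration gives

$$c_1=2-\frac\pi2,\qquad c_2=\frac43-\frac{3\pi}8,\qquad\sum_{n\ge1}c_n=-\int_0^1\ln\frac{4t^2}{(1+t^2)^2}\,dt=\pi-2.\tag{2.7}$$

Since $(1-t^2)/(1+t^2)\le e^{-2t^2}$, we also have

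$$c_n\le\frac{\sqrt\pi}{4}\,n^{-3/2},\tag{2.8}$$

and by Laplace's method the two sides are asymptotically equal.

## 3 Casimir Effect on a Shell of Arbitrary Shape

### 3.1 Multiple-Scattering Formula

Let $\Omega$ be a bounded open set with $C^\infty$ boundary $\Sigma$ and outward normal $\mathbf n$. Any genus and any number of components are allowed. Write $r=|\mathbf x-\mathbf y|$, $\hat{\mathbf r}=(\mathbf x-\mathbf y)/r$ and $g(r)=e^{-\kappa r}/4\pi r$. One scattering of a tangential current is described by

$$(K\mathbf j)(\mathbf x)=2\int_\Sigma g'(r)\,\mathbf n(\mathbf x)\times[\hat{\mathbf r}\times\mathbf j(\mathbf y)]\,dS_y.\tag{3.1}$$

With a dot denoting $\kappa\,\partial/\partial\kappa$, set

$$E(\xi)=\frac1\pi\int_0^\infty[\Psi_\xi(\kappa)-\Psi_\xi(\infty)]\,d\kappa,\qquad\Psi_\xi=\frac{\xi^2}2\,{\rm Tr}\big[(1-\xi^2K^2)^{-1}K\dot K\big].\tag{3.2}$$

Balian and Duplantier [9] showed that $E=E(1)$ is the Casimir energy of the conducting shell, with interior and exterior modes both included. This is our starting point.

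The parameter $0<\xi\le1$ counts reflections. For a sphere, $E(\xi)$ is the energy of the ball with $\epsilon\mu=1$ and $\xi=|\epsilon-1|/(\epsilon+1)$ given in Sec. 7 of Ref. [1]. For other shapes with $\xi<1$ we regard (3.2) as a definition.

We first need a few estimates. The tensor in (3.1) acts as $\hat{\mathbf r}(\mathbf n\cdot\mathbf j)-\mathbf j(\mathbf n\cdot\hat{\mathbf r})$, which is $O(r)|\mathbf j|$ for $\mathbf j$ tangent at $\mathbf y$. Thus $K$ and $\dot K$ are pseudodifferential operators of orders $-1$ and $-3$, and the trace in (3.2) exists. Both kernels are bounded by $k=Cr^{-1}e^{-\kappa r/2}$, and

$$A\equiv\sup_{\mathbf x}\int_\Sigma k^{4/3}\,dS_y\le C(1+\kappa)^{-2/3}.$$

By Young's inequality, the kernel $k$ maps $L^{4/3}$ to $L^2$ with norm at most $A^{3/4}$. Apply this to the function $k(\cdot,\mathbf y)$ and integrate over $\mathbf y$. The squared Hilbert–Schmidt norm of the iterated kernel is then at most $|\Sigma|A^3$. Together with Schur's test, this gives, on $L^2(\Sigma)$,

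$$\|K^2\|_2+\|K\dot K\|_2\le\frac C{1+\kappa},\qquad\|K\|\le\frac C{1+\kappa}.\tag{3.3}$$

### 3.2 Interior and Exterior Modes

Put $\Omega^-=\Omega$ and $\Omega^+=\mathbb R^3\setminus\overline\Omega$. The tangential traces $\mathbf f=\mathbf n\times\mathbf u$ of finite-energy fields on either side form the same space $X=H^{-1/2}({\rm div},\Sigma)$. Define

$$Q^\pm_\kappa(\mathbf f)=\min_{\mathbf n\times\mathbf u=\mathbf f}\int_{\Omega^\pm}\big(|\nabla\times\mathbf u|^2+\kappa^2|\mathbf u|^2\big)\,d^3x.\tag{3.4}$$

Each is equivalent to the squared norm of $X$. Both satisfy (2.1), because the integrand does.

To relate these forms to $K$, take $\mathbf j\in X$ and define, away from $\Sigma$,

$$\mathbf v=\nabla\times\int_\Sigma g\,\mathbf j\,dS,\qquad\mathbf w=\nabla\times\mathbf v.$$

Then $\nabla\times\mathbf w=-\kappa^2\mathbf v$. We use the following standard facts [14].

- The fields $\mathbf v$ and $\mathbf w$ have finite energy on each side, and $K$ is compact on $X$.
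- The trace $S\mathbf j\equiv\mathbf n\times\mathbf w$ is continuous across $\Sigma$, while $\mathbf n\times\mathbf v_\pm=\frac12(K\pm1)\mathbf j$.
- For $\mathbf f=\mathbf n\times\mathbf u$, the pairing $\langle\mathbf f,\mathbf j\rangle=\int_\Sigma\bar{\mathbf u}\cdot\mathbf j\,dS$ identifies $X$ with its dual.

The field $\mathbf w$ solves the Euler equation of (3.4) on each side, so it is the minimizer. Green's formula then gives, for all $\mathbf f\in X$,

$$Q^\pm_\kappa(\mathbf f,S\mathbf j)=-\frac{\kappa^2}2\langle\mathbf f,(1\pm K)\mathbf j\rangle.\tag{3.5}$$

Adding the two equations gives $(Q^++Q^-)(\mathbf f,S\mathbf j)=-\kappa^2\langle\mathbf f,\mathbf j\rangle$, so $S$ is an isomorphism of $X$. Subtracting them gives

$$(Q^+-Q^-)(\mathbf f,S\mathbf j)=(Q^++Q^-)(\mathbf f,SK\mathbf j).\tag{3.6}$$

Thus $K$ is similar to the compact self-adjoint operator of Sec. 2.

Generalized eigenfunctions of $K$ with nonzero eigenvalue are smooth. The nonzero eigenvalues and their multiplicities are therefore the same on $X$ and on $L^2$. By (3.3) and Lidskii's theorem [15],

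$${\rm Tr}\,K^{2n}=\sum_j\lambda_j^{2n}\quad(n\ge2),\qquad\sum_j\lambda_j^4\le\frac C{(1+\kappa)^2}.\tag{3.7}$$

In particular $M_2$ is finite.

The interpretation of such eigenvalues as energy ratios goes back to Poincaré in electrostatics [16]. For the Maxwell operator, the bound $|\lambda_j|<1$ is known [9, 12, 17]. The new ingredient is the frequency dependence expressed by (2.3).

### 3.3 Two Scatterings and the van der Waals Sum

Let $\gamma=\mathbf n(\mathbf x)\cdot\hat{\mathbf r}$ and $\gamma'=-\mathbf n(\mathbf y)\cdot\hat{\mathbf r}$. The product of the tensors in (3.1) for $\mathbf y\to\mathbf x$ and $\mathbf x\to\mathbf y$ has trace $2\gamma\gamma'$. The coefficient of $\xi^2$ in $\Psi_\xi$ is therefore

$$\Psi^{(2)}=\tfrac12{\rm Tr}\,K\dot K=-\frac{\kappa^2}{4\pi^2}\int_0^\infty(1+\kappa r)e^{-2\kappa r}\,m(dr).\tag{3.8}$$

Here $m$ is the distribution of the distance $r$ under the signed measure $\gamma\gamma'r^{-2}dS_x\,dS_y$.

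The function $r^2\gamma\gamma'$ is smooth on $\Sigma\times\Sigma$ and is $O(r^4)$. On a surface, the integral of a smooth function over the pairs with $r<t$ extends to a smooth even function of $t$ near zero (Ref. [18], Prop. 3.1). Hence near $r=0$ the measure $m$ has density $m_1r+O(r^3)$.

The linear part, extended over all $r>0$, contributes to (3.8) the constant $-m_1/8\pi^2=\Psi^{(2)}(\infty)$. For the rest the integrations may be interchanged. Using $\int_0^\infty t^2(1+t)e^{-2t}dt=5/8$, we find

$$E_2\equiv\frac1\pi\int_0^\infty[\Psi^{(2)}-\Psi^{(2)}(\infty)]\,d\kappa=-\frac5{32\pi^3}\int_0^\infty\frac{m(dr)-m_1r\,dr}{r^3}.\tag{3.9}$$

On the other hand, $\partial_i\partial_j(r^zr_ir_j)=(z+3)(z+4)r^z$. For ${\rm Re}\,z>0$, two applications of Gauss' theorem give

$$(z+3)(z+4)I(z)=\int_\Sigma\!\int_\Sigma r^{z+2}\gamma\gamma'\,dS_x\,dS_y=\int_0^\infty r^{z+4}\,m(dr).\tag{3.10}$$

To continue this to $z=-7$, separate $m_1r$ on a small interval $(0,\delta)$. It contributes $m_1\delta^{z+6}/(z+6)$, which at $z=-7$ equals $-\int_\delta^\infty m_1r^{-2}dr$. The integral in (3.9) is thus $12I(-7)$, and

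$$E_2=-\frac{15}{8\pi^3}I(-7)=\frac{240}{23}W.\tag{3.11}$$

For two separate conductors, the cross term of (3.11) is Eq. (12) of Ref. [11]. For a ball, (3.11) gives the known value $5/(32\pi a)$ [9, 19].

The number 240 also has a molecular meaning. In a magnetodielectric, $23\,\delta\epsilon^2$ is replaced by $23\,\delta\epsilon^2+23\,\delta\mu^2-14\,\delta\epsilon\,\delta\mu$ [20]. This equals $240\xi^2$ when $\delta\epsilon=-\delta\mu=2\xi$.

### 3.4 Higher Scatterings

Introduce the regularized determinant [15]

$$R(\kappa)=-\ln{\det}_2(1-\xi^2K^2)=\sum_{n\ge2}\frac{\xi^{2n}}n\sum_j\lambda_j^{2n}.\tag{3.12}$$

Its derivative is

$$\dot R=2\xi^4\,{\rm Tr}\big[(1-\xi^2K^2)^{-1}K^3\dot K\big]=4\big(\Psi_\xi-\xi^2\Psi^{(2)}\big).$$

By (3.3), both $R$ and $\dot R$ are $O(\kappa^{-2})$ at infinity.

For $\kappa<1$, Eq. (2.3) shows that $\max_j{\rm artanh}|\lambda_j(\kappa)|\le C+|\ln\kappa|$. Combine this with (3.7) and the inequality $-\ln(1-x)-x\le x^2[1-\ln(1-x)]$. The result is $R\le C(1+|\ln\kappa|)$.

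We may therefore integrate by parts in (3.2) without boundary terms. Monotone convergence then gives

$$E(\xi)=\xi^2E_2-\frac1{4\pi}\int_0^\infty R\,d\kappa=\sum_{n\ge1}\xi^{2n}E_{2n},\qquad E_{2n}=-\frac{M_n}{4\pi n}\quad(n\ge2).\tag{3.13}$$

Every term after the first is strictly negative. Indeed, if all eigenvalues vanished at some $\kappa$, then $K$ would vanish by (3.6). But $\gamma\gamma'=1$ at the ends of a diameter of $\Sigma$, so the kernel is not zero.

By (2.6), the sequence $|E_{2n}|/c_n$ is nonincreasing for $n\ge2$. Since $(\pi-2-c_1)/c_2=C_*$, we conclude that for every smooth shape and all $0<\xi\le1$,

$$\xi^4|E_4|<\frac{240}{23}\xi^2W-E(\xi)\le C_*\,\xi^4|E_4|.\tag{3.14}$$

At $\xi=1$ this is (1.4). As $\xi\to0$ it gives the equality of the Casimir and van der Waals energies, with an explicit error.

The same argument controls every truncation. For $N\ge2$, using (2.8),

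$$0<\sum_{n\le N}E_{2n}-E\le\frac{|E_{2N}|}{c_N}\sum_{n>N}c_n\le\frac{5.71}{\sqrt N}|E_4|.\tag{3.15}$$

These inequalities give the following sign rules.

- A shell is attractive if $E_2\le|E_4|$. In particular, it is attractive whenever $W\le0$.
- A shell is repulsive if $E_2>C_*|E_4|$.
- Whenever $E\ne0$, Eq. (3.15) certifies its sign at a finite order.

As a check, the unit sphere has $E_2=0.04974$, which exceeds Boyer's $0.04618$. Parallel plates are not compact, but they provide a second comparison. There $E_{2n}=E_2/n^4$ [9], so $(E_2-E)/|E_4|=16[\zeta(4)-1]=1.317$, which lies between 1 and $C_*$.

## 4 Ripples, Tori, and Ellipsoids

Three families of surfaces show how far these results can be improved.

### 4.1 Rippled Surface

Take a body whose surface contains a flat open piece of the plane $x_3=0$, with the body below it. Replace that piece by the graph of

$$h(x)=p^{-2}\eta(x)\cos px_1,\qquad p\to\infty,$$

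where $\eta\ne0$ is real, smooth, and compactly supported in the flat piece. These surfaces converge in $C^1$ and have bounded curvature. The constants in (3.3) are therefore uniform in $p$, and $E_4=O(1)$.

In (3.10), pairs with both points off the ripple do not depend on $p$. Pairs separated by more than a small fixed $\delta$ contribute $O(1)$. For the remaining pairs use planar coordinates $x$ and $y=x-t\omega$, with $|\omega|=1$, and put

$$\beta=h(x)-h(y)-t\,\omega\cdot\nabla h(x),\qquad\beta'=h(y)-h(x)+t\,\omega\cdot\nabla h(y).$$

Then $r^2\gamma\gamma'\,dS_x\,dS_y=\beta\beta'\,d^2x\,d^2y$. Continuation to $z=-7$ gives

$$12I(-7)=\int_0^\delta\frac{\Theta_p(t)-\Theta_p(0)}{t^2}\,dt+O(1),\tag{4.1}$$

where

$$\Theta_p(t)=\int d^2x\oint d\omega\,\frac{\beta\beta'}{t^4}\Big(1+\frac{[h(x)-h(y)]^2}{t^2}\Big)^{-7/2}.$$

The quantities $\beta/t^2$, $\beta'/t^2$ and $[h(x)-h(y)]/t$ are weighted averages of second or first derivatives of $h$ along a segment. Hence $\Theta_p$ is smooth and even in $t$, and

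$$|\Theta_p(t)-\Theta_p(0)|\le C\min(1,p^2t^2).$$

At fixed $\tau=pt$, we average over the rapid phase $px_1$ and obtain

$$\Theta_p(\tau/p)\to\frac{\|\eta\|^2_{L^2}}{2\tau^4}\oint P(\tau\omega_1)\,d\omega,\qquad P(u)={\rm Re}\,\big[e^{iu}(1-e^{-iu}-iu)^2\big]=\int_0^us^2\sin s\,ds.$$

The integrals we need are

$$\int_0^\infty\frac{P(u)-u^4/4}{u^6}\,du=\frac15\int_0^\infty\frac{\sin u-u}{u^3}\,du=-\frac\pi{20},\qquad\oint|\omega_1|^5d\omega=\frac{32}{15}.$$

Dominated convergence in (4.1), together with (3.11), now gives

$$E_2=\frac{\|\eta\|^2_{L^2}}{120\pi^2}\,p+o(p).\tag{4.2}$$

By (1.4), $W\to+\infty$ and $E/W\to240/23$. *The constant in $E<\frac{240}{23}W$ cannot be lowered.* The energetic stability of a plane foil against ripples was already discussed in Ref. [9].

### 4.2 Torus

Let $\Omega$ be a solid torus of revolution with azimuthal angle $\varphi$, and take $\mathbf f=\mathbf n\times\nabla\varphi$. The curl-free trial field $\nabla\varphi$ gives $Q^-_\kappa(\mathbf f)\le C\kappa^2$.

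Any exterior field with this trace has circulation $2\pi$ around each horizontal disc spanning the hole. By Stokes' theorem, its curl has flux $2\pi$ through each of these discs. Integrating over their height and applying the Cauchy–Schwarz inequality gives a positive lower bound on $Q^+_\kappa(\mathbf f)$ that is independent of $\kappa$.

Thus $Q^+_\kappa(\mathbf f)/Q^-_\kappa(\mathbf f)\ge(\kappa_0/\kappa)^2$ for some $\kappa_0>0$, and so $\mathcal N(s)\ge\kappa_0e^{-s}$. From (2.4)–(2.6),

$$\frac{\kappa_0}{4\pi}c_n\le|E_{2n}|\le\frac{|E_4|}{c_2}c_n\qquad(n\ge2).\tag{4.3}$$

*For every such torus the terms decay exactly as $n^{-3/2}$, up to constant factors.*

### 4.3 Ellipsoid

An ellipsoid is the image of the unit ball under $D={\rm diag}(a_1,a_2,a_3)$. The difference of two independent uniform points of the ball is isotropically distributed. Hence

$$I(z)=(\det D)^2\,\langle|D\omega|^z\rangle\,I_{\rm ball}(z),$$

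where the brackets denote an average over unit vectors $\omega$.

The formula for the volume of an ellipsoid reads

$$\langle(|D\omega|^2+t)^{-3/2}\rangle=\det(D^2+t)^{-1/2}.$$

Differentiating twice at $t=0$ gives $\langle|D\omega|^{-7}\rangle$, and therefore

$$\frac{240}{23}W=E_2=\frac{a_1a_2a_3}{96\pi}\bigg[\Big(\sum_ia_i^{-2}\Big)^2+2\sum_ia_i^{-4}\bigg].\tag{4.4}$$

The van der Waals self-energy of every ellipsoid is thus repulsive. By (1.4), Eq. (4.4) is also an upper bound on the exact Casimir energy of the conducting ellipsoid. For semiaxes $(1,1,b)$ it becomes

$$E_2=\frac{3b^{-3}+4b^{-1}+8b}{96\pi}.\tag{4.5}$$

This agrees within 5% with the numerical two-scattering values tabulated in Ref. [10] for $0.2\le b\le2$. The total energies listed there for this range are positive, and they grow rapidly as the spheroid flattens. We now show that this trend must reverse.

Let $L=\Lambda b^2$, where $\Lambda$ is large and fixed and $b\to0$. Place at least $1/L$ disjoint balls of radius $L$, with centers on the equatorial circle of radius $1-2L$. Inside these balls the half-thickness of the spheroid is at most $b\sqrt{6L}=L\sqrt{6/\Lambda}$.

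Let $\psi_i$ be rescaled copies of one smooth real bump function, supported in the $i$th ball and equal to 1 on the concentric ball of half the radius. Consider the traces

$$\mathbf f=\mathbf n\times\sum_it_i\psi_i\mathbf e_1,\qquad\frac1{2L}\le\kappa\le\frac1L.$$

In what follows, $C$ and $c>0$ do not depend on $b$ or on $\Lambda\ge96$. Using the same field as a trial function inside the thin body gives

$$Q^-_\kappa(\mathbf f)\le C\Lambda^{-1/2}L\sum_i|t_i|^2.$$

Next let $\mathbf u$ be any exterior field with trace $\mathbf f$. Integrate over the part of the $i$th ball that lies above the spheroid. Green's formula gives

$$\Big|\int\big[\psi_i\mathbf e_2\cdot\nabla\times\mathbf u-\mathbf u\cdot\nabla\times(\psi_i\mathbf e_2)\big]\Big|=|t_i|\int_{\rm top}\psi_i^2\,n_3\,dS\ge c|t_i|L^2.$$

By Cauchy–Schwarz, the left side is at most $CL^{3/2}$ times the square root of the energy of $\mathbf u$ in that region. Summing over the disjoint balls gives

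$$Q^+_\kappa(\mathbf f)\ge cL\sum_i|t_i|^2.$$

Now fix $\Lambda$ so large that $Q^+>2Q^-$ on this space of traces. Then at least $1/L$ eigenvalues exceed $1/3$ throughout a frequency interval of length $1/2L$. Hence

$$|E_4|\ge\frac1{8\pi}\cdot\frac1{2L}\cdot\frac1{81L}=\frac1{1296\pi\Lambda^2b^4}.\tag{4.6}$$

Since $E_2=O(b^{-3})$, Eq. (1.4) shows that $E\to-\infty$ while $W\to+\infty$. *All sufficiently flat conducting spheroids are attractive.* It also follows that $E$ has no lower bound of the form ${\rm const}\times W$, so a many-body term is needed on the left of (1.4).

## 5 Casimir Effect Between Two Dielectrics

Consider two bounded nonmagnetic bodies $V_1$ and $V_2$, a positive distance apart in vacuum. They need not be smooth or homogeneous. At each $\kappa>0$, let the susceptibility $\chi=\epsilon(\mathbf x,i\kappa)-1$ be bounded above and bounded away from zero on the bodies.

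We assume that $\chi$ is nonincreasing in $\kappa$ and that $\kappa^2\chi$ is nondecreasing. For a passive medium both properties follow from the Kramers–Kronig relation,

$$\chi=\frac2\pi\int_0^\infty\frac{\omega\,{\rm Im}\,\epsilon(\omega)}{\omega^2+\kappa^2}\,d\omega.$$

They also hold for a constant permittivity and for the plasma model.

Let $\mathcal G=\kappa^2(\nabla\times\nabla\times{}+\kappa^2)^{-1}$, so that $0\le\mathcal G\le1$, and let $\mathcal G_{ij}$ be its blocks on $L^2(V_1)\oplus L^2(V_2)$. The interaction energy is given by the Kenneth–Klich formula [13],

$$U=\frac1{2\pi}\int_0^\infty d\kappa\,\ln\det(1-\mathcal M),\qquad\mathcal M=T_1\mathcal G_{12}T_2\mathcal G_{21},\qquad T_i=(\chi^{-1}+\mathcal G_{ii})^{-1}.\tag{5.1}$$

The block $\mathcal G_{12}$ has a smooth kernel and is Hilbert–Schmidt. The single-round-trip energy and the pair sum are

$$U_1=-\frac1{2\pi}\int d\kappa\,{\rm Tr}\,\mathcal M,\qquad U_{\rm vdW}=-\frac1{2\pi}\int d\kappa\,\|H_{12}\|_2^2,\qquad H=\chi^{1/2}\mathcal G\chi^{1/2}.\tag{5.2}$$

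For constant $\chi$, the second expression is the sum of (1.1) with polarizability density $\chi/4\pi$. We assume $U_1$ finite. We allow $|U_{\rm vdW}|$ to be infinite, and we omit the first inequality of (1.5) if either $\epsilon_i$ is infinite.

To apply Sec. 2, let $J=+1$ on $V_1$ and $J=-1$ on $V_2$, and set

$$Q^+_\kappa=\chi^{-1}+\mathcal G,\qquad Q^-_\kappa=JQ^+_\kappa J.\tag{5.3}$$

Condition (2.1) holds for $\chi^{-1}$ by assumption and for $\mathcal G$ by the spectral theorem. The difference of the two forms is twice the off-diagonal part of $Q^+$, and their sum is twice its diagonal part.

The eigenvalues $\lambda_j$ are therefore $\pm\sigma_j$, where the $\sigma_j$ are the singular values of $T_1^{1/2}\mathcal G_{12}T_2^{1/2}$. The $\sigma_j^2$ are the eigenvalues of $\mathcal M$. It follows that $U=-\sum_{n\ge1}M_n/4\pi n$, and that the first term is $U_1$. Equations (2.6) and (2.7) give

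$$|U_1|\le|U|\le\frac{\pi-2}{c_1}|U_1|=\frac{2(\pi-2)}{4-\pi}|U_1|.\tag{5.4}$$

It remains to compare with the pair sum. We have

$$T_i=\chi^{1/2}(1+H_{ii})^{-1}\chi^{1/2}\ge\chi/\epsilon_i,$$

which gives $|U_1|\ge|U_{\rm vdW}|/\epsilon_1\epsilon_2$.

For the opposite direction, split $H=H_d+H_o$ into its diagonal and off-diagonal blocks. For $0\le t\le1$ the operator $H_t=(1-t)H_d+tH$ is nonnegative. The function $\phi(t)=\ln\det(1-t^2\mathcal M)$ satisfies $\phi(0)=\phi'(0)=0$ and

$$\phi''(t)=-\sum_j\frac{\lambda_j^2}{(1+t\lambda_j)^2}=-\big\|(1+H_t)^{-1/2}H_o(1+H_t)^{-1/2}\big\|_2^2\ge-2\|H_{12}\|_2^2.$$

Hence $\phi(1)\ge-\|H_{12}\|_2^2$. Integration over $\kappa$ gives $|U|\le|U_{\rm vdW}|$, which completes the proof of (1.5).

The round-trip expansion and its dilute limit are given in Ref. [13]. Expansions in the dielectric contrast, and the accuracy of pair summation in particular geometries, were studied in Ref. [21].

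## 6 Conclusions

The agreement between the Casimir and van der Waals energies of a dilute ball has a counterpart for every smooth shape, all the way to perfect reflection. The pair sum is a sharp upper bound on the energy of a conducting shell. One further integral, over four points of the surface, fixes the difference to within a universal factor. For two dielectrics, one round trip determines the interaction energy to within a universal factor, whatever their shapes and however strong their response.

Some questions remain open. The constants $4.589$ and $2.659$ are the best that follow from the monotonicity of $e^s\mathcal N(s)$ alone, since $\mathcal N=e^{-s}$ attains them. We have not shown that actual bodies approach them. Nor have we located the axis ratio at which the spheroid changes sign. Finally, our bounds do not cover the self-energy of a nondilute body in which the speed of light differs from that outside, where the logarithmic divergence of Ref. [8] must first be dealt with.
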